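\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\nege}{neg}
\DeclareMathOperator{\im}{Im}
\newcommand{\ades}{\widetilde{\des}}

\begin{document}

\begin{center}
{\large\bf Spirals and the Real Zeros of Eulerian-like Polynomials\\ for Weyl Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We give short, computer-free proofs of two theorems of Yang and Zhang. The first, conjectured by Brenti, says that the $q$-Eulerian polynomials of type $D$ are real-rooted for all $q>0$. The second completes the proof of Dilks, Petersen, and Stembridge's conjecture on the real-rootedness of affine Eulerian polynomials.

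For the first, we write the polynomials as integrals over a cube and follow the argument of one complex-valued function on an interval. An elementary lemma shows that each integration keeps this argument monotone, and three explicit identities start the induction.

For the second, we cut the integral for the affine Eulerian polynomial of type $D$ at its fourth coordinate. Both halves are functions already treated, and the integrand stays in an open half-plane.

\noindent\emph{AMS Classification 2020:} Primary 05A15, 26C10; Secondary 20F55.

\section{Introduction}

For a real sequence $\sigma=(\sigma_1,\dots,\sigma_n)$, let $\des\sigma$ be the number of indices $i$ with $\sigma_i>\sigma_{i+1}$. Summing over the permutations of $\{1,\dots,n\}$ gives the Eulerian polynomial
\[
S_n(x)=\sum_{\sigma\in\mathfrak S_n}x^{\des\sigma},
\]
whose zeros have been known to be real since Frobenius. This paper concerns two extensions of this fact to Weyl groups.

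Let $B_n$ be the group of signed permutations of $\{1,\dots,n\}$, and let $D_n$ consist of those with an even number of negative entries. Write $\chi(P)$ for $1$ or $0$ according as $P$ holds or fails. For a real sequence $\sigma$ of length $n\ge2$, put
\[
\des_D\sigma=\chi(\sigma_1+\sigma_2<0)+\des\sigma,\qquad
\nege_D\sigma=|\{i\ge2:\sigma_i<0\}|.
\]
On $D_n$, the statistic $\des_D$ is the Coxeter descent number. Brenti \cite{Brenti} defined
\[
D_n(x;q)=\sum_{\sigma\in D_n}q^{\nege_D\sigma}x^{\des_D\sigma}
\]
and asked for the following.

\begin{conj}[\cite{Brenti}]\label{conj-q}
If $n\ge2$ and $q>0$, then all zeros of $D_n(x;q)$ are real.
\end{conj}

Savage and Visontai \cite{SV} settled the case $q=1$. Other proofs of that case are due to Br\"and\'en \cite{Branden}, Hyatt \cite{Hyatt}, Yang and Zhang \cite{YZ-HB}, and Ma \cite{Ma}.

Next, let $W$ be an irreducible finite Weyl group with simple reflections $s_1,\dots,s_n$ and length function $\ell$, and let $s_0$ be the reflection in the highest root. The affine Eulerian polynomial of $W$ is $\widetilde W(x)=\sum_{\sigma\in W}x^{\ades\,\sigma}$, where
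\[
\ades\,\sigma=\chi\big(\ell(\sigma s_0)>\ell(\sigma)\big)+\sum_{i=1}^n\chi\big(\ell(\sigma s_i)<\ell(\sigma)\big).
\]
In types $B$ and $D$ this statistic takes the form (see \cite{DPS})
\begin{align*}
\ades_B\,\sigma&=\chi(\sigma_1<0)+\des\sigma+\chi(\sigma_{n-1}+\sigma_n>0),\\
\ades_D\,\sigma&=\des_D\sigma+\chi(\sigma_{n-1}+\sigma_n>0).
\end{align*}

\begin{conj}[{\cite[Conjecture 4.1]{DPS}}]\label{conj-aff}
All zeros of $\widetilde W(x)$ are real, for every irreducible finite Weyl group $W$.
\end{conj}

Dilks, Petersen, and Stembridge \cite{DPS} reduced this to types $B$ and $D$, and type $B$ was done in \cite{SV}.

Both conjectures were proved by Yang and Zhang \cite{YZ}; see also \cite{YZ-SIAM} for the first. We know of no other proof for general $q$ or for affine type $D$. Their argument refines $D_n(x;q)$ by means of inversion sequences and shows by induction that the pieces interlace mutually. The base case uses the Hermite--Biehler theorem and a computer calculation of the Hurwitz determinants of fifteen polynomials depending on $q$. For affine type $D$ they construct a second family of polynomials, derive its recurrence from a matrix identity, check a second base case numerically, and apply a lemma of Haglund, Ono, and Wagner.

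Our proof needs no theory of interlacing or stability. We fix $x$ in the upper half-plane and compare arguments of complex numbers. Three identities, displayed in \eqref{eq-c}, replace the Hurwitz determinants. We also replace signed permutations by points of a cube. A word can then be cut at any letter into two independent parts, so the affine theorem follows from the same induction, with no second family.

Several ingredients have precedents. Refining by the last letter and starting at rank four is the strategy of \cite{SV}, followed in \cite{YZ,Branden}. Lemma~\ref{lem-K} is a continuous form of the interlacing recurrence in \cite{SV}. Lemma~\ref{lem-pair} is a continuous form of the known fact that $f_1g_m+\dots+f_mg_1$ is real-rooted for interlacing sequences $(f_i)$ and $(g_i)$; see \cite{Fisk,Branden}. Lemma~\ref{lem-V} is, in different language, the base case of \cite{YZ}, for which we give a new proof. Counting descents by integration over a cube is a standard device; see \cite{ELR,EKP}.

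Section~\ref{sec-spiral} contains the two general lemmas. We prove Conjecture~\ref{conj-q} in Section~\ref{sec-q} and Conjecture~\ref{conj-aff} in Section~\ref{sec-aff}.

\section{Transformations preserving spirals}\label{sec-spiral}

A real polynomial is real-rooted as soon as it has no zero in the open upper half-plane. So, throughout, we fix $q>0$ and a complex number $x$ with $\theta=\arg x\in(0,\pi)$. Consider the sector
\[
\Sigma=\{z\ne0:0\le\arg z\le\theta\}=\{a+bx: a,b\ge0,\ a+b>0\}.
\]
Like any sector of opening less than $\pi$, it is closed under sums and positive multiples, and it contains the integral of any continuous function with values in it over an interval of positive length.

If $u,v\in\Sigma$ and $\arg u\ge\arg v$, then $u/v\in\Sigma$. In particular $x/v\in\Sigma$ for all $v\in\Sigma$. Also,
\begin{equation}\label{eq-basic}
\frac{c+x}{c+1}\in\Sigma\qquad\text{for all }c\in\Sigma\cup\{0\},
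\end{equation}
because $\arg(c+1)\le\arg c\le\arg(c+x)$ for $c\in\Sigma$.

Call a continuous function $f:[-1,1]\to\mathbb C\setminus\{0\}$ a \emph{spiral} if
\[
f(s)/f(t)\in\Sigma\qquad\text{whenever }s\le t.
\]
Equivalently, $f/f(1)$ takes its values in $\Sigma$ and has weakly decreasing argument.

Let $\mu$ be the measure with density $q$ on $[-1,0]$ and density $1$ on $[0,1]$, and define
\[
Kf(t)=\int_{-1}^t f\,d\mu+x\int_t^1 f\,d\mu .
\]

\begin{lem}\label{lem-K}
If $f$ is a spiral, then so is $Kf$.
\end{lem}

\begin{proof}
We may assume $f(1)=1$. Given $s<t$, let $I_1,I_2,I_3$ be the $\mu$-integrals of $f$ over $[-1,s]$, $[s,t]$, $[t,1]$. Then $I_2\ne0$, and the nonzero terms of $I_1,I_2,I_3$ lie in $\Sigma$ and have weakly decreasing arguments. Hence $c=I_1/I_2+xI_3/I_2$ lies in $\Sigma\cup\{0\}$. Now
\[
Kf(s)=I_2(c+x),\qquad Kf(t)=I_2(c+1).
\]
Both values are nonzero, and their ratio is in $\Sigma$ by \eqref{eq-basic}.
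\end{proof}

\begin{lem}\label{lem-pair}
If $f$ and $g$ are spirals, then $\int_{-1}^1 f(t)g(-t)\,d\mu(t)\ne0$.
\end{lem}

\begin{proof}
Assume $f(1)=g(1)=1$. As $t$ increases, $\arg f(t)$ decreases and $\arg g(-t)$ increases, each by at most $\theta$ in all. So any two values of their sum differ by at most $\theta$. The integrand therefore stays in a sector of opening $\theta<\pi$.
\end{proof}

\section{The \texorpdfstring{$q$}{q}-Eulerian polynomials of type \texorpdfstring{$D$}{D}}\label{sec-q}

For $n\ge2$ and $-1\le t\le1$, define
\[
F_n(t)=\frac12\int_{[-1,1]^{n-1}}x^{\des_D(t_1,\dots,t_{n-1},t)}\,dt_1\,d\mu(t_2)\cdots d\mu(t_{n-1}).
\]
This is a polynomial in $x$ and $q$. A star will denote the substitution $(x,q)\mapsto(1/x,1/q)$.

\begin{lem}\label{lem-F}
We have $F_2(t)=t+(1-t)x$ for $0\le t\le1$. For $n\ge2$,
\begin{align}
F_{n+1}&=KF_n,\label{eq-rec}\\
F_n(-t)&=q^{n-2}x^nF_n^*(t),\label{eq-refl}\\
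D_n(x;q)&=n!\int_{-1}^1F_n\,d\mu=n!\,F_{n+1}(1).\label{eq-D}
\end{align}
\end{lem}

\begin{proof}
For $t\ge0$, the number $\des_D(t_1,t)$ is $0$ if $|t_1|<t$ and $1$ if $|t_1|>t$. This gives $F_2$. Appending $t$ to a sequence ending in $t_n$ adds $\chi(t_n>t)$ to $\des_D$, which is \eqref{eq-rec}. Negating all coordinates replaces $\des_D$ by $n-\des_D$ almost everywhere, and it turns each of the $n-2$ factors $\mu$ into $q\mu^*$. This is \eqref{eq-refl}.

Up to a null set, $[-1,1]^n$ is a disjoint union of simplices of volume $1/n!$ indexed by $B_n$. On the simplex of $\sigma$, the coordinate $t_i$ has the sign of $\sigma_i$, and $|t_1|,\dots,|t_n|$ are in the same relative order as $|\sigma_1|,\dots,|\sigma_n|$. There each $t_i\pm t_j$ with $i\ne j$ has the sign of $\sigma_i\pm\sigma_j$. Consequently
\[
n!\int_{-1}^1F_n\,d\mu=\frac12\sum_{\sigma\in B_n}q^{\nege_D\sigma}x^{\des_D\sigma}.
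\]
Negating $\sigma_1$ interchanges the conditions $\sigma_1>\sigma_2$ and $\sigma_1+\sigma_2<0$. It thus preserves the summand and exchanges $D_n$ with $B_n\setminus D_n$, which proves \eqref{eq-D}.
\end{proof}

The function $F_2$ is not a spiral, since $F_2(-1)/F_2(1)=x^2$. We shall show that $F_4$ is one. To compute it, we use the Bernstein form
\[
[a_0,\dots,a_m](t)=\sum_{i=0}^m a_i\frac{(1-t)^i\,t^{m-i}}{i!\,(m-i)!}\qquad(0\le t\le1).
\]
This function has value $a_0/m!$ at $t=1$, derivative $[a_0-a_1,\dots,a_{m-1}-a_m]$, and integral $(a_0+\dots+a_m)/(m+1)!$ over $[0,1]$.

Suppose that $F_n=[a_0,\dots,a_{n-1}]$ on $[0,1]$, and put $A=\sum_i a_i$. On this interval $F_{n+1}'=(1-x)F_n$, so Lemma~\ref{lem-F} gives $F_{n+1}=[\hat a_0,\dots,\hat a_n]$ with
\begin{equation}\label{eq-step}
\hat a_0=D_n(x;q)=A+q^{n-1}x^nA^*,\qquad \hat a_{i+1}=\hat a_i+(x-1)a_i.
\end{equation}
From $F_2=[1,x]$ we get $F_3=[U_0,U_1,U_2]$, where
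\[
U_0=(1+x)(1+qx),\qquad U_1=x(2+q+qx),\qquad U_2=(1+q)x(1+x),
\]
and then $F_4=[V_0,V_1,V_2,V_3]$, where
\begin{align*}
V_0&=1+(4+6q+q^2)x+(1+6q+4q^2)x^2+q^2x^3,\\
V_1&=(4+5q+q^2)x+(2+6q+4q^2)x^2+(q+q^2)x^3,\\
V_2&=(2+4q+q^2)x+(4+6q+4q^2)x^2+(2q+q^2)x^3,\\
V_3&=(1+3q+q^2)(x+x^3)+(4+6q+4q^2)x^2.
\end{align*}
Define $V_4,V_5,V_6$ by $V_{6-i}=q^2x^4V_i^*$, a relation that also holds for $i=3$. Then $V_6=xV_0$, and by \eqref{eq-refl},
\begin{equation}\label{eq-F4}
F_4(t)=[V_0,V_1,V_2,V_3](t),\qquad F_4(t-1)=[V_3,V_4,V_5,V_6](t)
\end{equation}
for $0\le t\le1$.

\begin{lem}\label{lem-V}
The numbers $V_0,\dots,V_6$ are nonzero, and $V_j/V_i\in\Sigma$ whenever $i\le j$.
\end{lem}

\begin{proof}
For $i=0,1,2$, dividing $V_i$ by $U_i$ gives $V_i=U_i(c_i+1)$, where
\begin{equation}\label{eq-c}
\begin{aligned}
c_0&=qx+2(1+q)\frac{x}{1+x}+(1+q)^2\frac{x}{1+qx},\\
c_1&=q+(1+q)x+2(1+q)\frac{1+qx}{2+q+qx},\\
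(1+q)c_2&=1+3q+q^2+(2q+q^2)x+2(1+q^2)\frac{x}{1+x}.
\end{aligned}
\end{equation}
Each fraction is a quotient of two elements of $\Sigma$, the numerator having the larger argument. Hence $c_i\in\Sigma$. By \eqref{eq-step} we have $V_{i+1}=U_i(c_i+x)$.

Thus $c_i$ is a nonnegative combination of $1$ and $x$. This holds for every $q>0$ and, by conjugation, for every nonreal $x$. So $c_i^*$ is a nonnegative combination of $1$ and $1/x$, and $xc_i^*\in\Sigma$. As $U_i$ and $U_i^*$ are nonzero, none of $V_0,\dots,V_6$ vanishes, and \eqref{eq-basic} shows that the six ratios
\[
\frac{V_{i+1}}{V_i}=\frac{c_i+x}{c_i+1},\qquad
\frac{V_{6-i}}{V_{5-i}}=\frac{V_i^*}{V_{i+1}^*}=\frac{xc_i^*+x}{xc_i^*+1}\qquad(i=0,1,2)
\]
lie in $\Sigma$.

Let $\theta_k=\arg(V_{k+1}/V_k)\in[0,\theta]$. Since $V_6=xV_0$, the difference $\theta_0+\dots+\theta_5-\theta$ is an integer multiple of $2\pi$. It depends continuously on $x$ in the upper half-plane and has absolute value at most $5\theta$, so it vanishes for small $\theta$ and hence identically. Therefore $0\le\theta_i+\dots+\theta_{j-1}\le\theta$ for all $i<j$.
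\end{proof}

\begin{prop}\label{prop-spiral}
For every $n\ge4$, the function $F_n$ is a spiral.
\end{prop}

\begin{proof}
By \eqref{eq-rec} and Lemma~\ref{lem-K}, it is enough to treat $F_4$. Lemma~\ref{lem-V} and \eqref{eq-F4} show that $F_4/V_0$ takes its values in $\Sigma$. Put $b_i(t)=(1-t)^it^{3-i}/(i!\,(3-i)!)$. For $0<s<t<1$,
\[
\im\big(F_4(s)\overline{F_4(t)}\big)=\sum_{0\le i<j\le3}\big(b_j(s)b_i(t)-b_i(s)b_j(t)\big)\im\big(V_j\overline{V_i}\big)\ge0,
\]
because $b_j/b_i$ is decreasing and $V_j/V_i\in\Sigma$. So the argument of $F_4/V_0$ is weakly decreasing on $[0,1]$. The same calculation with $V_3,\dots,V_6$ covers $[-1,0]$.
\end{proof}

This proves Conjecture~\ref{conj-q}.

\begin{thm}\label{thm-q}
If $n\ge2$ and $q>0$, then all zeros of $D_n(x;q)$ are real.
\end{thm}

\begin{proof}
We have $D_2(x;q)=(1+x)(1+qx)$. For $n\ge3$ and $\im x>0$, the number $D_n(x;q)=n!\,F_{n+1}(1)$ is a positive multiple of a value of a spiral, so it is not zero.
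\end{proof}

\section{The affine Eulerian polynomials of type \texorpdfstring{$D$}{D}}\label{sec-aff}

From now on $q=1$, so $\mu$ is Lebesgue measure. The affine polynomials can be expressed through the same functions $F_n$.

\begin{prop}\label{prop-cut}
For $n\ge3$ and $2\le k\le n-1$,
\begin{align}
\widetilde D_n(x)&=2\,n!\int_{-1}^1F_k(t)\,F_{n+1-k}(-t)\,dt,\label{eq-affD}\\
\widetilde B_n(x)&=2\,n!\,F_{n+1}(0).\label{eq-affB}
\end{align}
\end{prop}

\begin{proof}
Negating $\sigma_1$ preserves $\ades_D\,\sigma$. So the decomposition of the cube in the proof of Lemma~\ref{lem-F} gives
\[
2\widetilde D_n(x)=n!\int_{[-1,1]^n}x^{\ades_D(t_1,\dots,t_n)}\,dt_1\cdots dt_n.
\]
Directly from the definitions,
\[
\ades_D(t_1,\dots,t_n)=\des_D(t_1,\dots,t_k)+\des_D(-t_n,\dots,-t_k).
\]
The two terms share only the variable $t_k$. Integrating over the other variables gives $2F_k(t_k)\cdot2F_{n+1-k}(-t_k)$, and \eqref{eq-affD} follows. In the same way, \eqref{eq-affB} follows from $\ades_B(t_1,\dots,t_n)=\des_D(-t_n,\dots,-t_1,0)$.
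\end{proof}

\begin{thm}\label{thm-affD}
If $n\ge3$, then all zeros of $\widetilde D_n(x)$ are real.
\end{thm}

\begin{proof}
For $n\ge7$, take $k=4$ in \eqref{eq-affD}. When $\im x>0$, both $F_4$ and $F_{n-3}$ are spirals, so $\widetilde D_n(x)\ne0$ by Lemma~\ref{lem-pair}.

The remaining four polynomials can be computed from \eqref{eq-affD}; the last three are also listed in \cite[Table 1]{DPS}:
\begin{align*}
\widetilde D_3(x)&=4x(1+4x+x^2),\\
\widetilde D_4(x)&=16x(1+x)(1+4x+x^2),\\
\widetilde D_5(x)&=4x(11+116x+226x^2+116x^3+11x^4),\\
\widetilde D_6(x)&=8x(1+x)(13+308x+798x^2+308x^3+13x^4).
\end{align*}
The quadratic factor has zeros $-2\pm\sqrt3$. Each quartic factor is positive at $0$ and $-1$ and negative at $-1/3$, so it has two zeros in $(-1,0)$. Since it is palindromic, their reciprocals are its other two zeros.
\end{proof}

The other infinite families need no further work, and Conjecture~\ref{conj-aff} follows.

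\begin{thm}
All zeros of $\widetilde W(x)$ are real, for every irreducible finite Weyl group $W$.
\end{thm}

\begin{proof}
Type $D$ is Theorem~\ref{thm-affD}. Type $B_n$ with $n\ge3$ follows from \eqref{eq-affB} and Proposition~\ref{prop-spiral}. For types $A$ and $C$, one has $\widetilde A_n(x)=(n+1)xS_n(x)$ and $\widetilde C_n(x)=2^nxS_n(x)$ by \cite[Section 5]{DPS}. Here $S_n(x)=2^{-n}n!\,(K^n\mathbf 1)(1)$ is real-rooted by Lemma~\ref{lem-K}, since the constant function $\mathbf 1$ is a spiral. Finally, the five polynomials of types $E_6,E_7,E_8,F_4,G_2$ are listed in \cite[Table 1]{DPS} and found to be real-rooted in \cite[Section 4]{DPS}.
\end{proof}

\begin{rem}\rm
The cutting argument also works for general $q>0$. Showing the dependence on $q$ explicitly, we have, for $n\ge7$,
\[
\sum_{\sigma\in D_n}q^{\nege_D\sigma}x^{\ades_D\sigma}
=(1+q)\,q^{n-5}\,n!\int_{-1}^1F_4(t;q)\,F_{n-3}(-t;1/q)\,d\mu(t).
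\]
Indeed, $\ades_D$ is even in $t_n$, so $d\mu(t_n)$ may be replaced by $\frac{1+q}2\,dt_n$, and negating each of $t_5,\dots,t_{n-1}$ turns $\mu$ into $q\mu^*$. By Lemma~\ref{lem-pair}, this $q$-analogue of $\widetilde D_n(x)$ is real-rooted too.
\end{rem}

\end{document}
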